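\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cl}{\mathcal{C}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\pf}[1]{\medskip\noindent{\em #1}\ }
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\title{Long-range percolation on the hierarchical lattice\\ with an arbitrary invariant kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We regard the hierarchical lattice of order $N$ as a group, and join $x$ and $y$ with probability $1-\exp(-\alpha J(x-y))$. The symmetric function $J$ is arbitrary; in particular it need not be a function of the distance. We show that a single series, built from the boundaries of the finite subgroups, decides whether there is a phase transition, determines the critical value up to a factor depending only on $N$, and gives an exact formula for the percolation probability at the critical value. For the model of Koval, Meester and Trapman we obtain $\alpha_c(\beta)\sim N\log(1/(N^2-\beta))$ as $\beta\nearrow N^2$.
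\end{abstract}

\section{Introduction and main results}

Hierarchical models go back to Dyson's work on one-dimensional ferromagnets \cite{dyson}. Percolation on the hierarchical lattice of fixed order $N$ was taken up by Koval, Meester and Trapman \cite{kmt} and by Dawson and Gorostiza \cite{dg}; see \cite{ehk,hvol} for later developments. The main theorem of \cite{kmt} says that if edges of length $k$ have probability $1-\exp(-\alpha\beta^{-k})$, then the critical value of $\alpha$ is positive and finite exactly when $N<\beta<N^2$. That paper also proves that the transition is continuous, and asks which other connection functions have a non-trivial transition. The work closest to ours is by B\"aumler and Hutchcroft \cite{bh}. Under a regularity condition they locate the borderline at $N^{-2k}\log k$, show that the transition is continuous above it and discontinuous on it, and compute the jump for functions asymptotic to a multiple of $N^{-2k}\log k$. This is the hierarchical form of a conjecture of Imbrie and Newman \cite{in}.

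In these results the probability of an edge depends only on its length, so that clusters in neighbouring balls interact through their sizes alone. Here we keep only translation invariance. This admits, for instance, an infinite hypercube with a different weight in each direction, where two large clusters need not have any potential edge between them.

For $N\ge2$ let $\Omega_N=\bigoplus_{i\ge1}\mathbb Z/N\mathbb Z$. With $|x|=\max\{i:x_i\ne0\}$ and $|0|=0$, the hierarchical distance is $|x-y|$, and the balls $\ball_k=\{x:|x|\le k\}$ are subgroups. Since we will pass to quotients, we work on any countably infinite abelian group $\Omega$ in which $Nx=0$ for all $x$. Until Section \ref{sec:gen}, every group is abelian and satisfies this identity.

A {\em kernel} on a group is a function $J$ with values in $[0,\infty)$, $J(-x)=J(x)$ and $J(0)=0$. We write $J(A)=\sum_{x\in A}J(x)$. Under $\PP_J$, each pair $\{x,y\}$ independently carries a Poisson number of edges with mean $J(x-y)$. Let $\cl$ be the cluster of $0$, and $\cl_H$ the cluster of $0$ in the graph induced on a subgroup $H$. We write $S\not\leftrightarrow S'$ if no path joins $S$ to $S'$. For a kernel $J$ on $\Omega$, put
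\[
\theta(\alpha):=\PP_{\alpha J}(|\cl|=\infty),\qquad \alpha_c:=\inf\{\alpha\ge0:\theta(\alpha)>0\}.
\]
For a finite subgroup $H$ let
\[
\delta(H):=J(\Omega\setminus H),\qquad \lambda(H):=|H|\,\delta(H),
\]
so that $\lambda(H)$ is the total weight of the pairs leaving $H$. Our results are stated in terms of
\[
\lambda_k:=\inf\{\lambda(H):N^k\le|H|<N^{k+1}\},\qquad Z(t):=\sum_{k\ge0}e^{-t\lambda_k},
\]
\[
t_*:=\inf\{t>0:Z(t)<\infty\},\qquad t_0:=\inf\{t>0:Z(t)\le1/2\},
\]
where $\inf\emptyset=\infty$.

\begin{thm}\label{main}(existence of the phase transition) For every kernel $J$ on $\Omega$,
\begin{itemize}
\item[(a)] $\alpha_c=0$ if $J(\Omega)=\infty$,
\item[(b)] $0<\alpha_c<\infty$ if $J(\Omega)<\infty$ and $t_*<\infty$,
\item[(c)] $\alpha_c=\infty$ if $J(\Omega)<\infty$ and $t_*=\infty$.
\end{itemize}
\end{thm}

\begin{thm}\label{location}(location of the critical value)
In case (b), $t_0/c\le\alpha_c\le c\,t_0$, where $c$ depends only on $N$. Moreover, for fixed $N$, $\alpha_c/t_0\to1$ as $t_0\inf_k\lambda_k\to\infty$, uniformly in the kernel.
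\end{thm}

\begin{thm}\label{jump}(the critical density)
In case (b), $\theta$ is continuous on $[\alpha_c,\infty)$ and
\[
\theta(\alpha_c)=\sqrt{t_*/\alpha_c}\,.
\]
In particular, the transition is continuous if and only if $Z(t)<\infty$ for all $t>0$.
\end{thm}

The main ingredient of Theorem \ref{jump} is that the density of the infinite cluster can already be seen inside finite subgroups.

\begin{thm}\label{giant}(large components)
Suppose that $J(\Omega)<\infty$ and $\theta=\theta(\alpha)>0$. For every $\varepsilon>0$ there are arbitrarily large finite subgroups $H$ with
\[
\PP_{\alpha J}\bigl(|\cl|=\infty,\ |\cl_H|<(\theta-\varepsilon)|H|\bigr)<\varepsilon .
\]
\end{thm}

As an example take $N=2$, and let $J$ give non-increasing summable weights $s_k$ to the basis vectors $e_k$ and vanish elsewhere. Then $\lambda_k=2^k\sum_{j>k}s_j$. For $s_k=k^{-2}$ there is a continuous transition, and for $s_k=2^{-k}\log(k+1)$ there is a transition with $\theta(\alpha_c)=\alpha_c^{-1/2}$. When $J$ is a function of the distance, $t_*$ can be computed from the balls alone, so the question of \cite{kmt} is a special case of Theorem \ref{main}. For $J(x)=\beta^{-|x|}$, Theorem \ref{location} gives
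\begin{equation}\label{rate}
\alpha_c(\beta)\sim N\log\frac1{N^2-\beta}\qquad\text{as }\beta\nearrow N^2,
\end{equation}
which is the rate of the divergence proved in \cite{kmt}. Both statements are checked in Section \ref{sec:loc}.

Sections \ref{sec:main} and \ref{sec:loc} contain the proofs of Theorems \ref{main} and \ref{location}. We then prove Theorem \ref{giant} and deduce Theorem \ref{jump}. The last section discusses extensions, and shows that the assumption $Nx=0$ cannot be dropped.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\noindent{\em Proof of (a).} By the Borel--Cantelli lemma the origin a.s.\ has infinitely many neighbours, for any $\alpha>0$. \qed

From now on $J(\Omega)<\infty$. When $\alpha$ is fixed we replace $J$ by $\alpha J$, take $\alpha=1$, and write $\PP=\PP_J$ and $\theta=\theta(1)$. Part (c) follows from the next lemma.

\begin{lem}\label{necessary}
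If $\theta(\alpha)\ge\eta>0$, then $Z((1+\eta)\alpha)\le c(\eta)$, where $c(\eta)<\infty$ depends only on $\eta$.
\end{lem}

\pf{Proof.} Take $\alpha=1$ and any subgroups $H_k$ with $N^k\le|H_k|<N^{k+1}$. Since $\theta>0$, all $\delta(H_k)$ are positive. For $\gamma>0$,
\begin{equation}\label{overlap}
\sum_k e^{-\eta\lambda(H_k)}\,\PP\Bigl(\frac{\gamma}{\delta(H_k)}\le|\cl|\le2|H_k|\Bigr)\le1+\sum_{j\ge0}e^{-\eta\gamma2^{j-1}}.
\end{equation}
Indeed, fix a finite value $r$ of $|\cl|$ and let $k_0$ be the least $k$ with $2N^{k+1}>r$. Only $k\ge k_0$ can contribute, and if $k=k_0+1+j$ does, then $\lambda(H_k)\ge\gamma N^k/r\ge\gamma2^{j-1}$.

For any $M$ we have $\theta\le\PP(|\cl_H|\ge M)+M\delta(H)$. Hence $|\cl_H|\ge\eta/(2\delta(H))$ with probability at least $\eta/2$. Independently of this, no edge leaves $H$ with probability $e^{-\lambda(H)}$. For $\gamma=\eta/2$, the probability in (\ref{overlap}) is therefore at least $\frac\eta2e^{-\lambda(H_k)}$. Now optimise over the $H_k$. \qed

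For part (b) we prove a criterion with the sharp constant, which is needed for Theorems \ref{location} and \ref{jump}.

\begin{lem}\label{criterion}
For $0<\eta<1/100$ there is $\varepsilon>0$, depending only on $N$ and $\eta$, such that $Z(1-10\eta)\le\varepsilon$ implies $\theta(1)\ge1-\eta$.
\end{lem}

\pf{Proof of (b), given Lemma \ref{criterion}.}
Contracting the cosets of a finite subgroup $H$ gives a graph with mean degree $\alpha\lambda(H)$. Comparison with a branching process shows that
\begin{equation}\label{branch}
\alpha_c\ge1/\inf_k\lambda_k>0 .
\end{equation}
If some $\lambda_k$ vanished, the support of $J$ would generate a finite group and $Z$ would be infinite everywhere. So $t_*<\infty$ implies $Z(t)\to0$ as $t\to\infty$, and Lemma \ref{criterion} applies to $\alpha J$ for large $\alpha$. \qed

The proof of Lemma \ref{criterion} is an induction on scales. We prepare for it with three lemmas on finite groups, a renormalisation lemma, and a choice of scales.

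Let $w$ be a kernel on a finite group $Q$. For $A\subset Q$ let $\partial A$ be the set of pairs with exactly one element in $A$; a pair $\{x,y\}$ has weight $w(x-y)$. For disjoint non-empty sets $S,S'$ define
\[
\kappa_w(S,S')=\min\{w(\partial A):S\subset A\subset Q\setminus S'\},
\]
and put
\[
I_j(w)=\min\{w(\partial A):2^j\le|A|<2^{j+1},\ |A|\le|Q|/2\},\qquad\sigma(w)=\sum_{j\ge0}I_j(w)^{-1/2}.
\]
Hartarsky, Severo and Teixeira \cite{hst} showed that sufficiently good isoperimetry of a weighted graph implies percolation. The next lemma is a finite-volume statement of that kind. It rests on Karger's contraction algorithm \cite{karger}, and we claim no novelty for the method. For borderline kernels $\sigma$ diverges as $Q$ grows, so we will use the lemma on a bounded number of scales at a time.

\begin{lem}\label{cuts}
If $\sigma=\sigma(w)\le1/8$, then $\PP_w(S\not\leftrightarrow S')\le\exp(-(1-8\sigma)\kappa_w(S,S'))$.
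\end{lem}

\pf{Proof.} Call $A$ a cut if $S\subset A\subset Q\setminus S'$. Order the cuts by increasing $w(\partial A)$, breaking ties in a fixed way. If $S\not\leftrightarrow S'$, there is a first cut with no edge on its boundary. Let $\mathcal E_A$ be the event that $A$ is this first cut after the edges on $\partial A$ have been erased. It is independent of those edges, so
\begin{equation}\label{cutsum}
\PP_w(S\not\leftrightarrow S')=\sum_Ae^{-w(\partial A)}\PP_w(\mathcal E_A).
\end{equation}
Let $v(e)$ be the weight of the pair $e$ plus the number of edges on it. Start from the partition of $Q$ into $S$, $S'$ and singletons. While some part is disjoint from $S\cup S'$, take a smallest such part $C$, choose $e\in\partial C$ with probability proportional to $v(e)$, and merge the two parts that $e$ joins. Let $\hat A$ be the final part containing $S$. If no pair of $\partial A$ is ever chosen, then $\hat A=A$.

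Suppose that $\mathcal E_A$ occurs, and consider one step. Either $\partial C\setminus\partial A$ carries an edge, or $A\triangle C$ is a cut with no edge on its boundary after the erasure. In the second case $w(\partial(A\triangle C))\ge w(\partial A)$, which means that $w(\partial C\setminus\partial A)\ge w(\partial C)/2\ge1$. In both cases $a:=v(\partial C\cap\partial A)$ and $m:=v(\partial C)$ satisfy $a\le m-1$. By concavity of the logarithm and the inequality $\log m/(m-1)\le m^{-1/2}$, the step avoids $\partial A$ with probability
\[
1-\frac am\ge\exp\Bigl(-a\frac{\log m}{m-1}\Bigr)\ge\exp\bigl(-a\,w(\partial C)^{-1/2}\bigr).
\]
The successive parts $C$ containing a given vertex at least double in size. The sum of $w(\partial C)^{-1/2}$ over those of size at most $|Q|/2$ is at most $\sigma$. There is at most one larger part, and it contributes at most $\sigma$, by passing to its complement. Each pair has two endpoints, so given the graph, $\hat A=A$ has probability at least $\exp(-4\sigma v(\partial A))$. Since $\EE v(\partial A)=2w(\partial A)$, Jensen's inequality gives
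\[
\PP(\hat A=A)\ge e^{-8\sigma w(\partial A)}\PP_w(\mathcal E_A).
\]
Insert this in (\ref{cutsum}) and use $\sum_A\PP(\hat A=A)=1$. \qed

For a finite subgroup $F$, let $w/F$ be the kernel on the quotient that gives weight $|F|\,w(x+F)$ to each coset $x+F\ne F$. A union of cosets has the same boundary weight for $w$ and for $w/F$. We call $F$ {\em $D$-rigid} if
\[
w(F\setminus H)\ge D\bigl(|H|^{-1/2}-|F|^{-1/2}\bigr)\qquad\text{for all subgroups }H\le F .
\]
For $H\ne F$ the right-hand side is at least $\frac14D|H|^{-1/2}$. Below, $c_N$ denotes constants depending only on $N$.

\begin{lem}\label{rounding}
If $F\le Q$ is $D$-rigid, then $\sigma(w)\le c_ND^{-1/2}+6\sigma(w/F)$. Furthermore, if $|S|=|S'|=n$ and $0<\eta<1$, then
\[
\kappa_w(S,S')\ge\min\Bigl\{\frac{D\sqrt{\eta n}}{6N},\ (1-\eta)\min_{x\in S,\,y\in S',\,x-y\notin F}\kappa_{w/F}(x+F,y+F)\Bigr\}.
\]
\end{lem}

\pf{Proof.} First let $A\subset F$ with $0<|A|\le|F|/2$. We adapt the entropy proof of the isoperimetric inequality for the cube. For $x\in F$ let $r(x)$ be the fraction of $y\in A$ with $y+x\notin A$. List $F$ as $x_1,x_2,\dots$ in order of increasing $r$, and let $H_i$ be generated by $x_1,\dots,x_i$. Let $X$ be uniform on $A$. The coset $X+\langle x_i\rangle$ lies in $A$ with probability at least $1-Nr(x_i)$, and given such a coset, $X+H_{i-1}$ is uniform on $[H_i:H_{i-1}]$ values. This coset determines $X+H_i$, and conditioning reduces entropy, so
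\[
\log|A|=\sum_i\mathrm{Ent}(X+H_{i-1}\mid X+H_i)\ge\sum_i(1-Nr(x_i))_+\log[H_i:H_{i-1}]=\EE\log|H|.
\]
Here $H$ is generated by $\{x\in F:Nr(x)\le U\}$, with $U$ uniform on $[0,1]$. Since $\PP(x\notin H)\le Nr(x)$, rigidity and Jensen's inequality show that the weight between $A$ and $F\setminus A$ is
\begin{equation}\label{iso}
|A|\sum_{x\in F}w(x)r(x)\ge\frac{|A|}N\,\EE\,w(F\setminus H)\ge\frac{D|A|}N\bigl(|A|^{-1/2}-|F|^{-1/2}\bigr)\ge\frac{D|A|^{1/2}}{4N}.
\end{equation}

Now let $A\subset Q$, and let $A'$ be the union of the cosets of $F$ in which $A$ has density larger than $U$. The density function is an average of translates of $\mathbf 1_A$, so the triangle inequality gives $\EE w(\partial A')\le w(\partial A)$. For a coset $B$ put $m_B=\min(|B\cap A|,|B\setminus A|)$. By (\ref{iso}), $\sum_B\sqrt{m_B}\le4Nw(\partial A)/D$, and hence
\[
\EE|A\triangle A'|\le2\sum_Bm_B\le32N^2w(\partial A)^2/D^2 .
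\]

If $A$ separates $S$ from $S'$ and $w(\partial A)\le D\sqrt{\eta n}/(6N)$, then $|A\triangle A'|<n$ with probability at least $1-\eta$. In that case $A'$ contains a point of $S$ and misses a point of $S'$. This proves the second assertion.

The indices $j$ with $I_j(w)\ge D2^{j/2}/(12N)$ contribute at most $c_ND^{-1/2}$ to $\sigma(w)$. For any other $j$, let $A$ attain $I_j(w)$. Then $\EE|A\triangle A'|<|A|/4$, so some realisation has $|A\triangle A'|\le|A|/2$ and $w(\partial A')\le2I_j(w)$. The smaller of $A'$ and its complement has size in $[2^{j-1},3\cdot2^j)$. Thus $I_{j'}(w/F)\le2I_j(w)$ for some $j'$ with $1/3<2^{j-j'}/|F|<4$. Each $j'$ serves at most four values of $j$, and $4\sqrt2<6$. \qed

Renormalisation will require a bound on the total weight at a vertex. The next lemma imposes one while keeping the estimates on cuts.

\begin{lem}\label{capping}
For every $D>0$ there is a kernel $w'\le w$ with $w'(Q)\le D$ such that
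\begin{itemize}
\item[(a)] $w'(Q\setminus H)\ge\min\{w(Q\setminus H),\frac14D|H|^{-1/2}\}$ for all subgroups $H$,
\item[(b)] $\sigma(w')\le c_ND^{-1/2}+12\sigma(w)$,
\item[(c)] $\kappa_{w'}(S,S')\ge\min\{D\sqrt{\eta n}/(6N),(1-\eta)\min_{x\in S,y\in S'}\kappa_w(x,y)\}$ whenever $|S|=|S'|=n$ and $0<\eta<1$.
\end{itemize}
For a summable kernel on a countably infinite group $Q$, there is $w'\le w$ with $w'(Q)\le D$ satisfying (a) for all finite $H$.
\end{lem}

\pf{Proof.} Let $w'\le w$ maximise $w'(Q)$ subject to $w'(H)\le g(H):=D(1-|H|^{-1/2})$ for all subgroups $H$. Call $H$ tight if equality holds. If $H$ and $H'$ are tight, then
\[
w'(H+H')+w'(H\cap H')\ge g(H)+g(H')\ge g(H+H')+g(H\cap H'),
\]
because $g$ is concave in $\log|H|$ and $|H+H'||H\cap H'|=|H||H'|$. So $H+H'$ is tight. As $\{0\}$ is tight, there is a tight subgroup $F$ containing all others. It is $D$-rigid for $w'$. Outside $F$ we have $w'=w$, since otherwise $w'$ could be increased.

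Part (a) follows by distinguishing whether $F\le H$. Parts (b) and (c) follow from Lemma \ref{rounding}, since $w'/F=w/F$ and $\sigma(w/F)\le2\sigma(w)$. For infinite $Q$, take a pointwise subsequential limit along finite subgroups exhausting $Q$, and use dominated convergence. \qed

We come to the renormalisation lemma, which takes the place of the comparison with mixed percolation in \cite{kmt}. Let $H$ be a finite subgroup of a countable group $G$, and call its cosets {\em blocks}. Given $M$, a {\em large cluster} is a cluster with at least $M$ vertices in the graph induced on a block. Let $W$ be the union of the large clusters.

Consider a random graph on $G$ of the following kind. In each block $u$ of a finite set $S$, the graph is given and has a specified large cluster $C_u$. The graphs in the other blocks are independent, and
\begin{equation}\label{hyp}
\PP(|A\cap W|<\rho|A|)\le q\quad\text{for every subset $A$ of such a block with }|A|\ge M .
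\end{equation}
The edges between blocks are independent of all this, and distributed as under $\PP_J$.

\begin{lem}\label{renorm}
Let $w\le\rho M|H|^{-1}(J/H)$ be a kernel on $G/H$ of total weight at most $D$, and let $qe^D\le\eta<1$. The exploration below selects, in each block that it reaches, a large cluster connected to $\bigcup_{u\in S}C_u$. The set of blocks reached stochastically dominates the union of the clusters of $S$ under $\PP_{(1-\eta)w}$.
\end{lem}

\pf{Proof.} Initially $S$ is reached. Enumerate the pairs of blocks, and repeatedly test the first untested pair consisting of a reached block $u$ and an unreached block $v$. For $x$ in the coset $v-u$ put $w_x=w(v-u)J(x)/J(v-u)\le\rho MJ(x)$, with $0/0=0$. For each $x$ such that $|(C_u+x)\cap W|\ge\rho|C_u|$, thin the edges $\{y,y+x\}$ with $y\in C_u$ and $y+x\in W$ uniformly, so that their total intensity becomes $w_x$. Discard all other edges between $u$ and $v$. If some edge is retained, choose one at random, declare $v$ reached, reveal the graph in $v$, and let $C_v$ be the cluster of the endpoint. Otherwise reveal only that the test failed.

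Given the graph in $v$, the test fails with probability $e^{-w(v-u)\chi}$, where $\chi\in[0,1]$ is a function of that graph. By (\ref{hyp}), $\EE(1-\chi)\le q$ under its original law. Given the past, its law has a density proportional to the product $T$ of the corresponding factors from the earlier tests of $v$. The conditional probability of failure is thus $\psi(w(v-u))/\psi(0)$, where $\psi(s)=\EE(Te^{-s\chi})$. For $0\le s\le w(v-u)$ we have $e^{-D}\le Te^{-s\chi}\le1$, so
\[
-\frac{\psi'(s)}{\psi(s)}=1-\frac{\EE(Te^{-s\chi}(1-\chi))}{\psi(s)}\ge1-qe^D .
\]
Each test therefore succeeds with conditional probability at least $1-e^{-(1-\eta)w(v-u)}$. We can couple with $\PP_{(1-\eta)w}$ so that every failed pair carries no edge. Every pair on the boundary of the final reached set has failed, and the lemma follows. \qed

For general $J$ the balls are of no use as scales, so we build a chain of subgroups from the kernel. Assume that $\delta(H)>0$ for all finite $H$; this holds if $t_*<\infty$ or $\theta>0$. Let $G_0=\{0\}$ and $\delta_i=\delta(G_i)$. Given $G_i$, choose a finite subgroup $E\ge G_i$ with $\delta(E)\le\delta_i/4$, and let $G_{i+1}$ minimise
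\[
\delta(H)-\tfrac14\delta_i[H:G_i]^{-1/2}\qquad\text{over }G_i\le H\le E .
\]
Then $\delta_{i+1}\le\delta_i/2$, so $[G_{i+1}:G_i]\ge2$. By minimality, $G_{i+1}/G_i$ is $\frac14\lambda(G_i)$-rigid for $J/G_i$. In particular, if a subgroup $H$ contains $G_k$ but not $G_{k+1}$, then
\begin{equation}\label{star}
J(G_{k+1}\setminus H)\ge\tfrac1{16}\,\delta_k\,[H\cap G_{k+1}:G_k]^{-1/2}.
\end{equation}
For $a<b$ let $J_{a,b}$ be the restriction of $J/G_a$ to $G_b/G_a$, and let $\Lambda_{a,b}=\min_{a\le j<b}\lambda(G_j)$.

\begin{lem}\label{window}
Let $x\ne y$ in $G_b/G_a$ and $\kappa=\kappa_{J_{a,b}}(x,y)$. Then
\[
\sigma(J_{a,b})\le c_N6^{b-a}\Lambda_{a,b}^{-1/2}\qquad\text{and}\qquad\kappa\ge\Lambda_{a,b}/16 .
\]
If $x,y\in G_{i+1}/G_a$ and $b=i+\ell$ with $\ell\ge12$, then $\kappa\ge(1-2^{11-\ell})\min_{G_a\le H\le G_b}\lambda(H)$.
\end{lem}

\pf{Proof.} The first bound follows by applying Lemma \ref{rounding} $b-a$ times.

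Call two points of $G_b/G_a$ equivalent if no cut of weight at most $\kappa$ separates them. By invariance, the classes are the cosets of a subgroup $H/G_a$, which does not contain $x-y$. The Gomory--Hu theorem \cite{gh} provides a tree on $G_b/G_a$ with the following property: if each tree edge is given the weight of the cut obtained by deleting it, then the minimal cut weight between two points is the least weight on the tree path joining them. Deleting the tree edges of weight at most $\kappa$ leaves exactly our classes, and some class is incident to only one deleted edge. Hence
\[
|H|\,J(G_b\setminus H)\le\kappa .
\]
Let $k\ge a$ be the first index with $G_{k+1}\not\le H$. By (\ref{star}), $\kappa\ge[H:H\cap G_{k+1}]\lambda(G_k)/16$. This gives the second bound.

In the situation of the third bound we have $k\le i$, and we may assume that $\kappa\le\lambda(G_k)$. Then $H'=H+G_{i+1}$ satisfies $[H':G_{i+1}]\le16$, so $H'$ does not contain $G_{i+6}$. Applying (\ref{star}) to $H'$ gives
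\[
\delta(H)\ge\delta(H')\ge\delta_{i+5}/64\ge2^{\ell-11}\delta_b .
\]
Therefore $J(G_b\setminus H)=\delta(H)-\delta_b\ge(1-2^{11-\ell})\delta(H)$. \qed

\pf{Proof of Lemma \ref{criterion}.} Put $t=1-10\eta$ and
\[
\mu_i=\min\{\lambda_k:N^k\le|G_{i+1}|,\ |G_i|<N^{k+1}\},\qquad\nu_i=\min_j\bigl(\mu_j+|i-j|/2\bigr).
\]
Each $k$ occurs for at most $2+\log_2N$ values of $i$, so
\begin{equation}\label{nu}
\sum_ie^{-t\nu_i}\le c_N\varepsilon,\qquad|\nu_i-\nu_j|\le|i-j|/2 .
\end{equation}
Fix integers $\ell,n,m$ with $2^{11-\ell}\le\eta$, $\eta n\ge(600N)^2$ and $2^m\ge8n$. By taking $\varepsilon$ small we may assume that all $\nu_i$ are as large as we wish in terms of $N$ and $\eta$, and we do so without further comment.

Call a coset of $G_i$ {\em good} if the graph induced on it has a cluster of size at least $(1-\eta)|G_i|$. Let $q_i$ be the probability that $G_i$ is not good. For $i<b\le i+\ell$, let $\mathcal F_{i,b}$ be the event that some cluster of the graph on $G_b$ contains more than half of $G_i$, but at most half of $G_{i+1}$. We claim that if $a=\max(i-m,0)$ and $q_a\le e^{-\nu_a/40}$, then
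\begin{equation}\label{claim}
\PP(\mathcal F_{i,b})\le e^{-\nu_i/20},\qquad\PP(\mathcal F_{i,i+\ell})\le e^{-t\nu_i}.
\end{equation}
Put $\nu=\nu_i$ if $b=i+\ell$, and $\nu=\nu_i/16$ otherwise. It suffices to show that
\begin{equation}\label{enough}
\PP(\mathcal F_{i,b})\le e^{-2\nu_i}+64^ne^{-(1-8\eta)\nu}.
\end{equation}
Every subgroup $H$ between $G_a$ and $G_b$ has $\lambda(H)\ge\nu_i-(m+\ell)/2\ge(1-\eta)\nu_i$. By Lemma \ref{window}, $\sigma(J_{a,b})$ is as small as we wish, and $\kappa_{J_{a,b}}(x,y)\ge(1-\eta)^2\nu$ for distinct $x,y\in G_{i+1}/G_a$.

Suppose that $i<m$, so that $a=0$. On $\mathcal F_{i,b}$, independent uniform points of $G_i$ and $G_{i+1}$ are not connected in $G_b$ with probability at least $1/4$. So (\ref{enough}) follows from Lemma \ref{cuts}.

Suppose that $i\ge m$. Use the cosets of $G_a$ in $G_b$ as blocks, with $M=(1-\eta)|G_a|$. Then (\ref{hyp}) holds with $\rho=1-2\eta$ and $q=q_a\le e^{-\nu_i/50}$. The probability that at least $1/8$ of the blocks in $G_i$ are not good is at most $(2q^{1/8})^{2^m}\le e^{-2\nu_i}$. Outside this event, a cluster as in $\mathcal F_{i,b}$ contains the large cluster of at least $1/4$ of the blocks in $G_i$, and of at most $3/4$ of the blocks in $G_{i+1}$. Choose uniformly and independently a set $S$ of $n$ blocks in $G_i$ and a set $S'$ of $n$ blocks in $G_{i+1}$. With probability at least $8^{-2n}$, the cluster contains a large cluster in every block of $S$ and in no block of $S'$.

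On the other hand, fix disjoint $S,S'$ and condition on good graphs in the blocks of $S$. Let $w'$ be given by Lemma \ref{capping} for $w=(1-3\eta)J_{a,b}$ and $D=\nu_i/100$. Then $qe^D\le\eta$, $\sigma((1-\eta)w')\le\eta/8$ and $\kappa_{w'}(S,S')\ge(1-6\eta)\nu$. By Lemmas \ref{renorm} and \ref{cuts}, the probability that the large clusters in $S$ are connected in $G_b$ to no large cluster in $S'$ is at most $e^{-(1-8\eta)\nu}$. This proves (\ref{enough}), and hence (\ref{claim}).

We now show by induction that $q_b\le e^{-\nu_b/40}$; note that $q_0=0$. For $i<b$, let $Y_i$ be the fraction of $x\in G_b$ for which the translate by $x$ of $\mathcal F_{i,\min(i+\ell,b)}$ occurs. Suppose that none of these translates occurs for $x$. Then, successively for $i=0,\dots,b-1$, the cluster of $x$ in $x+G_{\min(i+\ell,b)}$ contains more than half of $x+G_{i+1}$. All such $x$ therefore lie in one cluster of $G_b$, and
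\[
q_b\le\PP\Bigl(\sum_{i<b}Y_i>\eta\Bigr).
\]
By (\ref{claim}) and Markov's inequality, the sum over $i>b-\ell$ exceeds $\eta/3$ with probability at most $3\ell\eta^{-1}e^{-(\nu_b-\ell)/20}$. The sum over $i\le b-\ell$ has mean at most $c_N\varepsilon\le\eta/3$. For these $i$, $Y_i$ is an average of at least $2^{b-i-\ell}$ i.i.d.\ variables with values in $[0,1]$, so
\[
\mathrm{Var}\,Y_i\le2^{-(b-i-\ell)}e^{-t\nu_i}\le2^\ell e^{-t\nu_b}(\sqrt e/2)^{b-i}.
\]
We add the standard deviations and apply Chebyshev's inequality. For some $c$ depending only on $\eta$, this gives $q_b\le c(e^{-\nu_b/20}+e^{-t\nu_b})\le e^{-\nu_b/40}$, completing the induction.

Thus (\ref{claim}) holds for all $i$. If no $\mathcal F_{i,i+\ell}$ occurs, then $\cl$ contains more than half of every $G_i$. By (\ref{nu}), $\theta\ge1-c_N\varepsilon\ge1-\eta$. \qed

\section{Proof of Theorem \ref{location}}\label{sec:loc}

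Put $\underline\lambda=\inf_k\lambda_k$. We have $Z(t_0)\le1/2$, so $Z(rt_0)\le2^{-r}$ for $r\ge1$. Lemma \ref{criterion} then gives $\alpha_c\le c_Nt_0$. We also have
\begin{equation}\label{shift}
Z(t+s)\le e^{-s\underline\lambda}Z(t).
\end{equation}
Hence $Z((1+\eta)t_0)\le e^{-\eta t_0\underline\lambda}$, and the same lemma gives $\alpha_c\le(1+\eta)t_0/(1-10\eta)$ once $t_0\underline\lambda$ is large in terms of $N$ and $\eta$.

For the lower bounds we use the mean-field inequality
\[
\theta(\alpha)\ge(\alpha-\alpha_c)/\alpha\qquad(\alpha>\alpha_c)
\]
of \cite[Theorem 1.1]{dct}. Its proof requires only that the weights are summable and invariant under a transitive group. It gives $\theta(\alpha_c/(1-\eta))\ge\eta$. By Lemma \ref{necessary}, where we may take $c(\eta)\ge1$, and by (\ref{shift}),
\[
t_0\le\frac{1+\eta}{1-\eta}\,\alpha_c+\frac{\log(2c(\eta))}{\underline\lambda}.
\]
With $\eta=1/2$ and (\ref{branch}), this bounds $t_0$ by a constant times $\alpha_c$. With $\eta$ small, it shows that $\liminf\alpha_c/t_0\ge1$ as $t_0\underline\lambda\to\infty$. \qed

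\noindent\textbf{Remarks (I)} Let $J$ be a function of the distance on $\Omega_N$, and let $\ball_a$ be the largest ball in a finite subgroup $H$. For $j>a$, $H\cap\ball_j$ is a proper subgroup of $\ball_j$, and at least a fraction $1/N$ of it lies in $\ball_{j-1}$. So $H$ contains at most half of $\ball_j\setminus\ball_{j-1}$, and
\[
\lambda(H)\ge\max\bigl(1,\tfrac12[H:\ball_a]\bigr)\lambda(\ball_a).
\]
It follows that $Z(t)<\infty$ if and only if $\sum_ke^{-t\lambda(\ball_k)}<\infty$.

\medskip\noindent\textbf{(II)} Let $J(x)=\beta^{-|x|}$ for $x\neq 0$, with $N<\beta<N^2$, and put $h=\log(N^2/\beta)$. Then $\lambda(\ball_k)=\frac{N-1}{\beta-N}e^{hk}$. A subgroup of order $n\in[N^k,N^{k+1}]$ has
\[
\lambda(H)\ge n\bigl(\delta(\ball_k)-(n-N^k)\beta^{-k-1}\bigr).
\]
This is concave in $n$, with values $\lambda(\ball_k)<\lambda(\ball_{k+1})$ at the endpoints. Hence $\lambda_k=\lambda(\ball_k)$. With $u=t\lambda_0$ we get, for every $\eta>0$,
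\[
\frac\eta h\exp(-ue^\eta)\le Z(t)\le e^{-u}\Bigl(1+\frac1{uh}\Bigr).
\]
So $t_0\lambda_0\sim\log(1/h)$ as $h\to0$. Since $\lambda_0\to1/N$, Theorem \ref{location} yields (\ref{rate}).

\section{Proof of Theorem \ref{giant}}

Take $\alpha=1$, and write $\cl_i=\cl_{G_i}$ for the chain of Section \ref{sec:main}. There are five steps.
\begin{enumerate}
\item A large cluster spreads through most cosets at the next few scales.
\item $G_i$ is generated by elements $x$ such that, if $0$ and $x$ lie in infinite clusters, they are very likely to be connected within $G_i$.
\item Large clusters of low density are diffuse.
\item Independent explorations therefore collect different clusters, which increases the density. So the density cannot tend to $0$.
\item A positive density improves to density $\theta$.
\end{enumerate}

Let $V$ be the set of vertices in infinite clusters. We use three simple facts. First, the probability that a given vertex lies in a cluster of size at least $M$, but not in $V$, tends to $0$ as $M\to\infty$. Second, as in \cite{kmt}, for every fixed $K$,
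\begin{equation}\label{levy}
\PP\bigl(0\in V,\ |\cl_H|<K/\delta(H)\bigr)\to0\qquad\text{as }\delta(H)\to0 .
\end{equation}
Indeed, given $\cl_H$ we have $\cl=\cl_H$ with probability $e^{-|\cl_H|\delta(H)}$. So the probability in (\ref{levy}) is at most $n\delta(H)+e^K\PP(n\le|\cl|<\infty)$ for every $n$. Third,
\begin{equation}\label{lln}
\zeta(n):=\sup_{n\le|A|<\infty}\EE\Bigl|\frac{|A\cap V|}{|A|}-\theta\Bigr|\to0\qquad\text{as }n\to\infty .
\end{equation}
To see this, approximate $\{0\in V\}$ by an event that depends on the edges inside a finite subgroup. Its translates to different cosets are independent.

Throughout, the blocks are the cosets of $G_a$ in $G_b$, and $\rho=\theta/2$. If $\PP(0\in V,|\cl_a|<M)\le\varepsilon$ and $M$ is large in terms of $\varepsilon$, then (\ref{lln}) and Markov's inequality show that
\begin{equation}\label{q}
\text{(\ref{hyp}) holds with }q=5\varepsilon/\theta .
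\end{equation}

\step1 {\em For every $\eta>0$ there is $\varepsilon>0$, and for every $m$ there is then $K$, such that the following holds for all large $a$ and $b=a+m$. Suppose that $\PP(0\in V,|\cl_a|<M)\le\varepsilon$ and $M\Lambda_{a,b}\ge K|G_a|$. Then, outside an event of probability at most $\eta$, $0\in V$ implies that $\cl_b$ contains a large cluster in at least a fraction $1-\eta$ of the blocks.}

Let $w'$ be given by Lemma \ref{capping} for $w=\rho M|G_a|^{-1}J_{a,b}$. By Lemma \ref{window}, $\sigma(w)\le c_N6^m(\rho K)^{-1/2}$ and $\kappa_w\ge\rho K/16$. Choose $D$ large in terms of $N$ and $\eta$, and then $K$ large. Lemmas \ref{cuts} and \ref{capping} give $\PP_{w'/2}(0\not\leftrightarrow v)\le\eta^2/2$ for all $v$. Choose $\varepsilon\le\eta/2$ with $5\varepsilon e^D/\theta\le1/2$. Since $M\ge K/\delta_a\to\infty$, (\ref{q}) applies. The assertion follows from Lemma \ref{renorm}, started from $\cl_a$, and Markov's inequality.

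\step2 {\em For $x\in G_i$ put $d_i(x)=\PP(0,x\in V,\ x\notin\cl_i)$. There are $\varepsilon_i\to0$ such that $T_i:=\{x\in G_i:d_i(x)\le\varepsilon_i\}$ generates $G_i$.}

We need a weak form of the two-ghost inequality of Hutchcroft \cite{hpow}, which goes back to \cite{akn}, and we include a proof. Let $E$ be the set of $x\in G_i$ such that, with probability more than $\varepsilon$, $0$ and $x$ lie in distinct clusters of $G_i$ of size at least $M$. We claim that
\begin{equation}\label{ghost}
J(E)<K/M,\qquad\text{where }K=(4/\varepsilon)^6 .
\end{equation}
If not, let $R\le J$ be the multiple of $J\mathbf 1_E$ of total weight $K/M$, and let $s=K^{-2/3}$. Sample the graph on $G_i$ with kernel $J-sR$, and let $W'$ be the union of its clusters of size at least $M$. Then add the remaining edges at rates $sR$ during one unit of time. At most $|G_i|/M$ mergers occur between clusters meeting $W'$, so
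\[
\sum_xsR(x)\,\PP(0,x\in W',\ x\notin\cl_i)\le2/M .
\]
For some $x\in E$ this probability is thus at most $2K^{-1/3}$. To decide whether the cluster of a vertex has size at least $M$, we need to inspect the edges at fewer than $M$ vertices. The relative entropy of the Poisson law with mean $J(y)-sR(y)$ with respect to that with mean $J(y)$ is at most $s^2R(y)$. By the chain rule and Pinsker's inequality,
\[
\PP(|\cl_i|\ge M,\ 0\notin W')=\PP(|\cl_i|\ge M)-\PP(0\in W')\le(s^2K)^{1/2}=K^{-1/6}.
\]
Hence $\varepsilon<2K^{-1/3}+2K^{-1/6}\le\varepsilon$, a contradiction. This proves (\ref{ghost}).

Apply Step 1 with $m=1$, and with $M$ a large multiple of $1/\delta_a$. By (\ref{levy}) we obtain, for every $K'$,
\[
\PP\bigl(0\in V,\ |\cl_{a+1}|<K'[G_{a+1}:G_a]/\delta_a\bigr)\to0 .
\]
Let $r_i=\max_{a<i}[G_{a+1}:G_a]/\delta_a$. The maximising index tends to infinity, so $\PP(0\in V,|\cl_i|<K'r_i)\to0$. Now (\ref{ghost}) with $M=16Kr_i$ shows that, for large $i$,
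\[
J(\{x\in G_i:d_i(x)>2\varepsilon\})<1/(16r_i).
\]
By (\ref{star}), $J(G_i\setminus H)\ge1/(16r_i)$ for every proper subgroup $H$ of $G_i$. So $\{d_i\le2\varepsilon\}$ generates $G_i$ for large $i$. As $\varepsilon$ is arbitrary, Step 2 follows.

Fix $x_j\in T_{j+1}\setminus G_j$ for every $j$. Note that $x_a,\dots,x_{b-1}$ lie in distinct blocks.

\step3 {\em Fix $L$. Let $a\to\infty$ along a sequence, with $M\to\infty$ and $M/|G_a|\to0$. Put $\mathcal A=\{M\le|\cl_a|\le LM\}$ and $f(y)=\PP(\mathcal A,\ y\in\cl_a)$. Then $\sum_yf(y)^2=o(M)$.}

We use the following combination of the Balog--Szemer\'edi--Gowers theorem \cite{bs,gowers} and Ruzsa's theorem \cite{ruzsa}. If $a_1+a_2=a_3+a_4$ has at least $|A|^3/K$ solutions in a finite set $A$, then at least $|A|/K'$ points of $A$ lie in one coset of a subgroup of order at most $K'|A|$. Here $K'$ depends only on $K$ and $N$.

Suppose that $\sum f^2\ge cM$ along a subsequence. Since $f(y-z)$ is the probability that $y$ and $z$ lie in a common cluster of $G_a$ with size in $[M,LM]$, the function $f$ is positive definite. Give the dual group the uniform probability measure. Then $\|\hat f\|_1=f(0)\le1$, and H\"older's inequality gives $\|\hat f\|_4^4\ge\|\hat f\|_2^6\ge c^3M^3$.

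Let $c'=c^3/(16L^3)$, $A=\{f\ge c'\}$ and $g=f\mathbf 1_{\{f<c'\}}$. Since $\sum f\le LM$, we have $|A|\le LM/c'$ and
\[
\|\hat g\|_4^4\le\Bigl(\sum g\Bigr)^2\sum g^2\le c^3M^3/16 .
\]
By the triangle inequality $\|\hat f-\hat g\|_4^4\ge c^3M^3/16$. As $0\le f-g\le\mathbf 1_A$, the set $A$ contains at least that many solutions of $a_1+a_2=a_3+a_4$. We obtain a constant $c_1>0$ and a coset $F'$ of a subgroup $F\le G_a$ with
\[
c_1M\le|F|\le M/c_1,\qquad\sum_{y\in F'}f(y)\ge c_1|F| .
\]
Fix $n$. The index of $F$ eventually exceeds $N^n$, and then the generating set $T_a$ contains $z_1,\dots,z_n$ in distinct cosets of $F$. Uniformly in $y$,
\[
f(y+z_j)\ge\PP(\mathcal A,\ y\in\cl_a,\ y+z_j\in V)-\PP(M\le|\cl|<\infty)-\varepsilon_a .
\]
Average over $j$, use (\ref{lln}), and sum over $y\in F'$. This gives
\[
\frac{LM}n\ge\frac1n\sum_{y\in F'}\sum_{j=1}^nf(y+z_j)\ge|F|\bigl(\theta c_1-\zeta(n)-o(1)\bigr),
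\]
which is false for large $n$.

\step4 {\em For $0<\varepsilon<\theta/2$, let $M_i$ be the largest integer with $\PP(0\in V,|\cl_i|<M_i)\le\varepsilon$, and let $\gamma_i=M_i/|G_i|$. If $\varepsilon$ is small enough, then $\limsup\gamma_i>0$.}

We first fix the constants. Let $D\ge36N$ be so large that the term $c_ND^{-1/2}$ in Lemma \ref{capping}(b) is at most $1/32$. Let $\Gamma=e^{J(\Omega)}$, and assume that $5\Gamma\varepsilon e^D/\theta\le1/2$. Choose $n$ with $4e^{-\sqrt n}\le\varepsilon/4$, and put $L=16n$. Finally choose $m$ with
\[
\PP(\mathrm{Bin}(m,\theta/2)<n)\le\varepsilon/4,\qquad m2^{-m}\le1/(16n).
\]

Suppose that $\gamma_i\to0$. Then there are infinitely many $a$ with $\gamma_a\ge\gamma_j$ for all $j\ge a$. Let $a\to\infty$ through these, and put $b=a+m$, $M=M_a$ and $Q=G_b/G_a$. By (\ref{levy}), $\gamma_j\lambda(G_j)=M_j\delta_j\to\infty$, so $\gamma_a\Lambda_{a,b}\to\infty$. We will show that $\gamma_b\ge2\gamma_a$, which is a contradiction.

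Let $S$ be the set of blocks $x_j+G_a$, $a\le j<b$, for which $x_j\in W$. In each of them specify the cluster of $x_j$. We have $|S|\ge n$ with probability at least $1-\varepsilon/4$. Condition on such an $S$ and on the graphs in its blocks. The other blocks remain independent. Since a vertex is isolated with probability $1/\Gamma$, the law of each has density at most $\Gamma$ with respect to the original law. By (\ref{q}), (\ref{hyp}) holds with $q=5\Gamma\varepsilon/\theta$.

Colour the edges between blocks independently and uniformly with $L$ colours. Let $w'$ be given by Lemma \ref{capping} for $w=(\rho\gamma_a/L)J_{a,b}$. For each colour run the exploration of Lemma \ref{renorm} with the kernel $w'$, using independent auxiliary randomness for each colour and each pair of blocks. By Lemma \ref{window}, $\sigma(w)\to0$ and $\min\kappa_w\to\infty$. For large $a$, Lemmas \ref{cuts} and \ref{capping} therefore give $\PP_{w'/2}(S_1\not\leftrightarrow S_2)\le e^{-\sqrt n}$ for all disjoint sets $S_1,S_2$ of size $n$. A uniform $n$-subset of $Q$ misses any given set of size less than $|Q|/(2n)$ with probability at least $1/2$. So each exploration reaches at least $|Q|/(2n)$ blocks with probability at least $1-2e^{-\sqrt n}$. By Markov's inequality, at least half of the explorations do so with probability at least $1-\varepsilon/4$.

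Say that there is a {\em collision} in a block $v\notin S$ if two explorations select the same cluster in $v$ and its size is at most $LM$. To bound the probability of this, run the explorations again, skipping all tests of $v$. These modified explorations are independent of the graph in $v$ and of the edges incident to $v$. Each agrees with the true exploration until the latter reaches $v$. Condition on the modified explorations. For colour $c$, consider the edges that would be retained in tests of $v$ from all the clusters $C_u$ selected by the modified exploration. Given the graph in $v$, their endpoints in $v$ form Poisson processes, independent for different colours, with intensities at most
\[
\pi_c=\sum_u\sum_{x\in v-u}\frac{w'_x}{\rho|C_u|}\mathbf 1_{C_u+x}.
\]
The function $\pi_c$ does not depend on the graph in $v$. Its $\ell^1$ norm is at most $D/\rho$, and its $\ell^2$ norm is at most $D/(\rho\sqrt M)$. So colours $c\neq c'$ collide in $v$ with probability at most
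\[
\Gamma\sum_{y,z\in v}\pi_c(y)\pi_{c'}(z)f(y-z)\le\Gamma\Bigl(\frac D\rho\Bigr)^2\Bigl(\frac1M\sum_yf(y)^2\Bigr)^{1/2},
\]
which tends to $0$ by Step 3. With probability $1-o(1)$, the blocks with a collision and the blocks of $S$ together number at most $|Q|/(8n)$.

In any other block that is reached by $k$ explorations, the selected clusters cover at least $kM$ vertices. With probability at least $1-\varepsilon/2-o(1)$, the selected clusters thus cover at least
\[
M\Bigl(\frac L2\cdot\frac{|Q|}{2n}-L\,\frac{|Q|}{8n}\Bigr)=2M|Q|
\]
vertices. Each of these is connected in $G_b$ to some $x_j\in W$. Outside an event of probability $o(1)$, these $x_j$ lie in $V$ and, if $0\in V$, in $\cl_b$, by Step 2. Hence $M_b\ge2M|Q|$ for large $a$, that is, $\gamma_b\ge2\gamma_a$.

\step5 Fix $\eta>0$, and take $\varepsilon$ small enough for Steps 1 and 4. There is $c\in(0,1]$ such that $M:=M_a\ge c|G_a|$ for infinitely many $a$. Let $a\to\infty$ through these.

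The function $\tau(y)=\PP(y\in\cl_a)$ has average at least $c\theta/2$ on $G_a$. So the symmetric set $U=\{\tau\ge c\theta^2/4\}$ has density at least $c\theta/4$. By the Harris inequality $\tau\ge\theta^2-\varepsilon_a$ on $T_a$, so $U$ generates $G_a$ for large $a$. The translates of $U$ by every third point of a geodesic in its Cayley graph are disjoint, so this graph has diameter at most $12/(c\theta)$. The Harris inequality also gives $\tau(y+z)\ge\tau(y)\tau(z)$. Hence $\tau\ge c_2$ on all of $G_a$, with $c_2>0$ independent of $a$.

Let $b=a+m$ and $y\in G_a$. For $a\le j<b$, consider the event that $x_j$ and $x_j+y$ lie in the same large cluster. These events are independent, and each has probability at least $c_2\theta/2$. Suppose that the $j$th occurs and that $0,y\in V$. Outside an event of probability $o(1)$, both $x_j$ and $x_j+y$ then lie in $V$, and Step 2 connects them within $G_b$ to $0$ and $y$ respectively. Thus, for a suitable fixed $m$ and all large $a$,
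\[
\max_{y\in G_a}d_b(y)\le(1-c_2\theta/2)^m+o(1)\le c\eta^3/2 .
\]

Call a block $B$ {\em regular} if $|B\cap V|\ge(\theta-\eta)|B|$ and at most $c\eta|B|^2$ ordered pairs in $B\cap V$ are not connected within $G_b$. By the last display and (\ref{lln}), a block is irregular with probability at most $\eta^2$. So with probability at least $1-\eta$, at most a fraction $\eta$ of the blocks is irregular. If $0\in V$ and $\cl_b$ contains a large cluster of a regular block $B$, then $\cl_b$ contains all but at most $\eta|B|$ points of $B\cap V$.

Step 1 applies, because $M\ge c|G_a|$ and $\lambda(G_j)\ge M_j\delta_j\to\infty$. We conclude that
\[
\PP\bigl(0\in V,\ |\cl_b|<(1-2\eta)(\theta-2\eta)|G_b|\bigr)\le2\eta
\]
for infinitely many $b$, which proves the theorem. \qed

\section{Proof of Theorem \ref{jump}}

We prove the two inequalities separately. The first is of Aizenman--Newman type \cite{an}; a version for functions of the distance is in \cite{bh}.

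\begin{lem}\label{lower}
If $\theta(\alpha)>0$, then $\alpha\theta(\alpha)^2\ge t_*$.
\end{lem}

\begin{lem}\label{upper}
If $\alpha\theta(\alpha)^2>t_*$, then $\theta$ is continuous from the left at $\alpha$.
\end{lem}

\pf{Proof of Theorem \ref{jump}, given the lemmas.}
The function $\theta$ is continuous from the right, being the infimum of the continuous increasing functions $\alpha\mapsto\PP_{\alpha J}(|\cl|\ge n)$. So Lemma \ref{lower} gives $\alpha_c\theta(\alpha_c)^2\ge t_*$. Strict inequality would contradict Lemma \ref{upper}, since $\theta$ vanishes below $\alpha_c$. For $\alpha>\alpha'>\alpha_c$ we have $\alpha\theta(\alpha)^2>\alpha'\theta(\alpha')^2\ge t_*$, so $\theta$ is continuous at $\alpha$. \qed

\pf{Proof of Lemma \ref{lower}.} Take $\alpha=1$ and $0<\eta<1$, and choose $n$ with $\PP(|\cl|\ge n)\le\theta+\eta$. Choose subgroups $H_k$ with $N^k\le|H_k|<N^{k+1}$ and $\lambda(H_k)\le\lambda_k+1$. Any finite subgroup $E$ can be enlarged to show that $\lambda_k\le N^{k+1}\delta(E)$ for large $k$. Hence $\delta(H_k)\to0$.

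Let $k$ be large, and write $H$, $\lambda$, $\delta$ for $H_k$, $\lambda(H_k)$, $\delta(H_k)$. On $\{0\in V\}$ we have $\cl_H\subset H\cap V$. By (\ref{levy}) and (\ref{lln}), with probability at least $\theta/2$,
\[
1/\delta\le|\cl_H|\le(\theta+\eta)|H| .
\]
Condition on a graph in $H$ with this property. Let $U$ be the set of vertices outside $H$ whose cluster in $\Omega\setminus H$ has at least $n$ vertices. The expected weight between $\cl_H$ and $U$ is at most $(\theta+\eta)^2\lambda$. By Jensen's inequality, no edge joins them with probability at least $e^{-(\theta+\eta)^2\lambda}$.

Given this and the graph outside $H$, with probability at least $1/2$ at most $2\lambda$ edges lead from $\cl_H$ out of $H$. The clusters of $\Omega\setminus H$ that they reach have at most $2\lambda n$ vertices in total. With conditional probability at least $e^{-2\lambda n\delta}$, none of these vertices has an edge to $H\setminus\cl_H$. In that case $|\cl|\le|H|(1+2n\delta)$. For large $k$ we have $2n\delta\le\eta$, and so
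\[
\PP\bigl(1/\delta\le|\cl|\le2|H|\bigr)\ge\tfrac14\theta\exp\bigl(-((\theta+\eta)^2+\eta)\lambda\bigr).
\]
Now (\ref{overlap}) gives $Z((\theta+\eta)^2+2\eta)<\infty$, and we let $\eta\to0$. \qed

\pf{Proof of Lemma \ref{upper}.} We follow the renormalisation scheme of \cite{kmt,bh}, with Theorem \ref{giant} and Lemma \ref{criterion} as input. Take $\alpha=1$, and let $\eta<\min(\theta,1/100)$ be so small that
\[
t:=(1-10\eta)(1-\eta)^2(\theta-\eta)^2>t_* .
\]
Let $\varepsilon$ be given by Lemma \ref{criterion}, and choose $D$ with $\sum_{k\ge0}\exp(-DN^{k/2}/8)\le\varepsilon/2$.

Use the cosets of a finite subgroup $H$ as blocks, with $\rho=\theta-\eta$ and $M=\rho|H|$. If $A\subset H$ and $|A|\ge M$, then by (\ref{lln}) and Markov's inequality,
\[
\PP(|A\cap W|<\rho|A|)\le\eta^{-1}\bigl(\zeta(M)+\PP(0\in V\setminus W)\bigr).
\]
By Theorem \ref{giant} we can choose $H$ such that this is less than $\eta e^{-D}$, such that $\PP(0\in W)>\theta-\eta$, and such that $h=\lfloor\log_N|H|\rfloor$ satisfies $\sum_{k\ge h}e^{-t\lambda_k}\le\varepsilon/4$. The probabilities $\PP(|A\cap W|<\rho|A|)$ and $\PP(0\in W)$ involve only finitely many pairs. The strict bounds on them therefore persist under $\PP_{\alpha'J}$ for some $\alpha'\in(1-\eta,1)$.

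Let $w'$ be given by Lemma \ref{capping} for the kernel $w=(1-\eta)\rho^2(J/H)$ on $\Omega/H$. A subgroup $H'/H$ with order in $[N^k,N^{k+1})$ has $\lambda(H')\ge\min(\lambda_{k+h},\lambda_{k+h+1})$. By Lemma \ref{capping}(a), the series $Z'$ belonging to the kernel $(1-\eta)w'$ satisfies
\[
Z'(1-10\eta)\le2\sum_{k\ge h}e^{-t\lambda_k}+\sum_{k\ge0}\exp(-DN^{k/2}/8)\le\varepsilon .
\]
By Lemma \ref{criterion}, this kernel has percolation probability at least $1-\eta$. Lemma \ref{renorm}, applied to $\alpha'J$ and started from $\cl_H$, gives $\theta(\alpha')\ge(1-\eta)(\theta-\eta)$. Since $\eta$ can be arbitrarily small, the lemma follows. \qed

\section{Possible generalizations}\label{sec:gen}

\begin{enumerate}
\item {\em Groups of unbounded exponent.} Here the finite subgroups no longer decide whether there is a transition. Take $\bigoplus_i\mathbb Z/p_i\mathbb Z$ with distinct primes $p_i>e^{i^2}$, and let $B_i$ be the sum of the first $i$ factors. Let $J=i/|B_{i-1}|^2$ on $\pm e_i+B_{i-1}$, and $J=0$ elsewhere. Every finite subgroup $H$ is a sum of factors, and if $i$ is the first one missing, then $\lambda(H)\ge2i[H:B_{i-1}]$. So $\sum_He^{-t\lambda(H)}<\infty$ for all $t>0$. However, the cosets of $B_{i-1}$ in $B_i$ form a cycle in which each link is missing with probability $e^{-\alpha i}$. Hence
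\[
\theta(\alpha)\le\alpha\,\delta(B_i)\,\EE|\cl_{B_i}|=O(ie^{\alpha i}/p_i)\to0,
\]
and $\alpha_c=\infty$. We do not have a criterion that covers all countable abelian groups.

\item {\em Random-cluster models.} The random-cluster measure with couplings $\alpha J$ and cluster weight $q\ge1$ lies stochastically between $\PP_{\alpha J/q}$ and $\PP_{\alpha J}$ \cite{grimmett}. So Theorem \ref{main} and the first part of Theorem \ref{location} hold for it, and hence for the Ising and Potts models, with a constant that also depends on $q$. Our proof of Theorem \ref{jump} uses independence and does not cover $q>1$.
\end{enumerate}

\end{document}
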